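# Hodge numbers of moduli spaces in the Kuznetsov component of a cubic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a smooth complex cubic threefold. The stable objects of primitive class in its Kuznetsov component form smooth projective varieties of unbounded dimension. We determine the Hodge numbers of all these varieties and, for arbitrary classes, the Hodge–Deligne polynomials of the moduli stacks. The answer is a finite signed sum, over a sublattice of $E_8$, of Poincaré polynomials of moduli of sheaves on a del Pezzo surface of degree one. The main step is a product formula of Göttsche type for rank one modules over an even Clifford algebra.

## 1. Introduction

Let $Y\subset\mathbb P^4$ be a smooth complex cubic threefold and let $\mathrm{Ku}(Y)=\langle\mathcal O_Y,\mathcal O_Y(1)\rangle^\perp\subset D^b(Y)$. This category has a Serre-invariant stability condition $\sigma$, unique up to the action of $\widetilde{GL}{}_2^+(\mathbb R)$ [BMMS, LMS, FP]. Its numerical Grothendieck group has a basis $v_1,v_2$, fixed in §2, with
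$$-\chi(av_1+bv_2,av_1+bv_2)=a^2+ab+b^2 .$$
Using shifts and the Serre functor, any nonzero class can be brought to one with $a\ge1$ and $b\ge0$. Let $\mathfrak M(a,b)$ and $M(a,b)$ be the moduli stack and space of $\sigma$-semistable objects of this class.

Li, Lin, Pertusi and Zhao [LLPZ] proved that $M(a,b)$ is smooth, irreducible and projective of dimension $a^2+ab+b^2+1$ when $\gcd(a,b)=1$. They also showed that these varieties closely resemble moduli of bundles on a curve. For curves, the Betti numbers are given by the Harder–Narasimhan and Atiyah–Bott formula. To our knowledge there has been no counterpart for $\mathrm{Ku}(Y)$. The cohomology was known for the three smallest spaces: the Fano surface of lines [CG], the resolved theta divisor [BBF], and the space of minimal instantons [Dr].

In this paper we treat every class. Write $[Z]$ for the Hodge–Deligne polynomial of a variety or stack, in variables $x,y$, and put $L=xy$. For $Z$ smooth and projective, $[Z]=\sum(-1)^{p+q}h^{p,q}(Z)x^py^q$.

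Let $S$ be a del Pezzo surface of degree one. Identify $K_S^\perp$, with the sign of its form reversed, with $E_8=D_8\cup(D_8+(\tfrac12,\dots,\tfrac12))$. Let $\mathfrak M_S(a,b,\lambda)$ be the stack of sheaves on $S$ of rank $a+b$, with $c_1=bK_S+\lambda$ and $\chi=0$, that are Gieseker semistable for $-K_S$.

**Theorem 1.1.** *For every smooth cubic threefold and all $a\ge1$, $b\ge0$,*
$$[\mathfrak M(a,b)]=\sum_{\lambda\in D_6\oplus D_2}(-1)^{\lambda_6+\lambda_8}\Big(\frac xy\Big)^{(\lambda_1+\dots+\lambda_5)/2}L^{(\lambda^2+\lambda_6)/2}\,[\mathfrak M_S(a,b,\lambda)].$$
*If $\gcd(a,b)=1$, the same identity holds for the moduli spaces, and it gives all Hodge numbers of $M(a,b)$.*

The sum is finite, and its terms are computed by the blow-up and wall-crossing formulas for rational surfaces [Y2, Mo]. Our proof also gives a recursion that does not mention $S$.

The recursion starts from rank one. Let $\mathcal B_0$ be the even Clifford algebra on $\mathbb P^2$ attached to a general line of $Y$. Let $N_n$ be the $2n$-dimensional moduli space of torsion-free $\mathcal B_0$-modules with the rank and first Chern class of $\mathcal B_0$. It is smooth and projective [HS, HR]. Put $\zeta_Z(z)=\sum_k[\mathrm{Sym}^kZ]z^k$. Let $P$ be the blow-up of $\mathbb P^2$ at a point, let $\Gamma$ be any smooth projective curve of genus five, and set
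$$G(u)=\prod_{m\ge1}\zeta_P(L^{2m-1}u^{4m}),\qquad \Omega(u)=G(u)\Big(\prod_{m\ge0}\zeta_\Gamma(L^mu^{2m+1})\Big)^{\rm ev}.$$
The superscript selects the even powers of $u$.

**Theorem 1.2.** $\displaystyle\sum_{n\ge0}[N_n]u^{2n}=\Omega(u)\prod_{m\ge1}(1-L^mu^{2m})$.

The closest earlier formulas are Göttsche's for Hilbert schemes [Gö], and Baird's for their fixed loci under an involution that fixes a curve [Ba]. Unlike those spaces, $N_n$ contains positive-dimensional families of locally projective modules, so it cannot be counted point by point.

To prove Theorem 1.2 we replace the Hilbert–Chow morphism by a generically finite map to a linear system. A bound on its fibres identifies the pushforward of the constant sheaf in terms of intersection complexes. Two functional equations then evaluate these, as in the theory of multiple Dirichlet series [Saw]. Their inhomogeneous term is computed from Baird's cell decomposition.

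To pass to higher rank we combine Fourier–Mukai transforms, blowing up and wall-crossing. For rational elliptic surfaces these methods go back to Bridgeland and Yoshioka [Br, Y3]; see also [BH, Z].

The paper is organized as follows.

In §2 we describe $\mathfrak M(a,b)$ by $\mathcal B_0$-modules and construct a derived equivalence.

In §3 we study such equivalences along the fibres of a pencil.

In §4 we collect the local counts.

In §5 we treat modules of rank one.

In §6 we prove both theorems.

In §7 we work out examples.

## 2. Cubic threefolds and orders on surfaces

An *order* will mean a sheaf of algebras on a smooth surface that is étale locally isomorphic to
$$\Lambda_\Delta=\begin{pmatrix}\mathcal O&\mathcal O\\ \mathcal O(-\Delta)&\mathcal O\end{pmatrix}$$
for a smooth curve $\Delta$. We call its coherent modules sheaves. Modules over $\Lambda_\Delta$ are the sheaves on the square root stack along $\Delta$. Locally, these are equivariant sheaves on a double cover branched along $\Delta$.

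This description gives the following facts. Reflexive sheaves are locally projective. There is one simple sheaf, of dimension two, at each point off $\Delta$. There are two, of dimension one, at each point of $\Delta$, and they form an étale double cover $\widetilde\Delta\to\Delta$. The Serre functor is $\tau[2]$, where $\tau$ is exact, exchanges the sheets of $\widetilde\Delta$, and has $\tau^2=\otimes\,\mathcal O(2K+\Delta)$.

For a torsion sheaf $F$ whose support does not contain $\Delta$, let $C(F)$ be its support divisor, weighted by generic lengths. Then
$$\chi(F,F')=-C(F)\cdot C(F').\tag{2.1}$$
Indeed, simple sheaves can be moved off the support of $F$, so it suffices to check this when $F'$ is the restriction of the order to a curve.

### 2.1. The Clifford order

Projection from a general line $\ell_0\subset Y$ gives a conic bundle over $\mathbb P^2$. Its discriminant $\Delta$ is a smooth quintic and $\widetilde\Delta$ is connected [CG]. Write $X=(\mathbb P^2,\mathcal B_0)$ and $\mathcal B_j=\tau^{-j}\mathcal B_0$.

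By [BMMS, §2], the classes of $\mathcal B_{-1},\mathcal B_0,\mathcal B_1$ are a basis of $K_{\rm num}(X)$, and $\chi(\mathcal B_j)=1+j(j+1)/2$. In the coordinates $w=(r,d,s)$ for which $\mathcal B_j=(1,j,j^2/2)$, we therefore have
$$\chi(w,w')=rr'+\tfrac12(rd'-r'd)+rs'+r's-dd'.\tag{2.2}$$

On $S$, put $\tau=\otimes K_S$, $c_1=-dK_S+\lambda$ and $s=\mathrm{ch}_2$. The Euler form of $S$ is (2.2) plus $\lambda\cdot\lambda'$, and $(r,d,s)$ ranges over the same lattice.

After a twist by $\tau$, the construction of [BMMS, LMS] identifies $\mathrm{Ku}(Y)$ with $\mathcal B_0^\perp=\{F:H^*(F)=0\}$. The heart $\mathcal A$ of $\sigma$ is the intersection of $\mathcal B_0^\perp$ with the tilt of $\mathrm{Coh}(X)$ at a slope $d/r=\beta\in[-1,0)$. The central charge may be taken to be $r+i(d-\beta r)$. This stability condition is Serre-invariant by [FP]. We let $v_1,v_2$ be the classes with $\chi=0$ and $(r,d)=(1,0),(1,-1)$.

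**Proposition 2.1.** *The stack $\mathfrak M(a,b)$ is the stack of Gieseker semistable sheaves on $X$ with $r=a+b$, $d=-b$ and $\chi=0$.*

*Proof.* Call this class $v$, let $\mu\in(-1,0]$ be its slope, and put $\theta=d-\mu r$. If $\mu>\beta$, an object of $\mathcal A$ of class $v$ is semistable when $\theta\le0$ on its subobjects. If $\mu\le\beta$, an object of class $-v$ is semistable when $\theta\ge0$ on its subobjects.

Let $F$ be Gieseker semistable of class $v$. Then $H^0(F)=0$ and $H^2(F)=\mathrm{Hom}(F,\mathcal B_{-1})^*=0$, so $F\in\mathcal B_0^\perp$. If $\mu>\beta$, a subobject of $F$ is an extension of a subsheaf of $F$ by a sheaf with slopes at most $\beta$, so it has $\theta\le0$. If $\mu\le\beta$, a subobject $A$ of $F[1]$ has $\mathcal H^{-1}(A)\subset F$ and $\theta(\mathcal H^0(A))\ge0$, so $\theta(A)\ge0$.

Conversely, let $E\in\mathcal A$ be semistable of class $\pm v$. The *upper part* of a sheaf will mean the step of its Harder–Narasimhan filtration formed by the torsion and the factors whose reduced Hilbert polynomial exceeds that of $v$.

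Suppose $\mu>\beta$. Let $A\subset E$ consist of $\mathcal H^{-1}(E)[1]$ and the upper part of $\mathcal H^0(E)$. The sheaf $E/A$ has $H^0=H^2=0$, and
$$H^1(E/A)=H^2(A)=\mathrm{Hom}(A,\mathcal B_{-1})^*=0 .$$
Hence $A\in\mathcal A$, so $\theta(A)\le0$ and $\chi(A)=0$. By construction, a nonzero $A$ has either $\theta(A)>0$, or $\theta(A)=0$ and $\chi(A)>0$. Thus $A=0$, and $E$ is a Gieseker semistable sheaf.

Suppose $\mu\le\beta$, and let $A$ be the upper part of $\mathcal H^{-1}(E)$. Then $H^0(A)=H^2(A)=0$ and $H^1(A)\subset H^0(E)=0$. So $A[1]$ is a subobject of $E$ in $\mathcal A$, and as before $A=0$. Now $\theta(E)=0$ forces $\mathcal H^0(E)$ to have finite length and all factors of $\mathcal H^{-1}(E)$ to have slope $\mu$ and $\chi\le0$. Since $\chi(E)=0$, we get $\mathcal H^0(E)=0$, and $\mathcal H^{-1}(E)$ is Gieseker semistable. ∎

### 2.2. Blowing up

Let $\pi:P\to\mathbb P^2$ be the blow-up of a general point $o\in\Delta$. Let $\Sigma$ be the exceptional curve and $p:P\to T=\mathbb P^1$ the ruling, with fibre class $f$. The strict transform of $\Delta$, again written $\Delta$, is a simply branched cover of $T$ of degree four.

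Enlarge $\pi^*\mathcal B_0$ along $\Sigma$ from $\Lambda_{\Delta+\Sigma}$ to $\Lambda_\Delta$. This gives an order whose derived pushforward is $\mathcal B_0$. We write $\widetilde X$ for $P$ with this order. On it, $\tau^2=\otimes\,\mathcal O(-f)$.

Similarly, let $\widetilde S\to T$ be the elliptic surface obtained by blowing up the base point $o$ of $|-K_S|$. Its fibres are integral. The rest of this subsection applies to both blow-ups.

A stable sheaf of multiplicity $k$ on $\Sigma$ has $\mathrm{Ext}^2=0$, because $\tau$ lowers its slope. By (2.1) its Euler form is $k^2$, so $k=1$. There is one such sheaf $U_j$ for each Euler characteristic $j$. It is exceptional, and $\tau U_j=U_{j-1}$.

The kernel of $R\pi_*$ is generated by $U_0$, so $D^b(\widetilde X)=\langle U_0,L\pi^*D^b(X)\rangle$. Write pullback classes as $(r,d,0,s)$ and put $U_j=(0,0,-1,j-\frac12)$. For $w=(r,d,m,s)$, call $c=d-m$ the *fibre degree*. Then
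$$\chi(w,w')=rr'+\tfrac12(rc'-r'c)+rs'+r's-dd'+mm',\tag{2.3}$$
with the additional term $\lambda\cdot\lambda'$ on $\widetilde S$.

### 2.3. Exchanging two lines

The point $o$ corresponds to a triangle $\ell_0+\ell_1+\ell_2$ in $Y$, which we take to be general. Projecting from $\ell_0$ or from $\ell_1$ gives two orders $\widetilde X_0,\widetilde X_1$. They lie over the same $T$, the pencil of hyperplanes containing the triangle.

**Proposition 2.2.** *There is a $T$-linear Fourier–Mukai equivalence $\Phi:D^b(\widetilde X_0)\to D^b(\widetilde X_1)$ that sends classes with $(r,c)=(0,1)$ to classes with $r=\pm1$.*

*Proof.* Blow up $\ell_0$, then $\ell_1$, and flop $\ell_2$. The result is a smooth conic bundle $Y_0\to P$ whose discriminant is the strict transform of the quintic [Sar]. By [Ku], $D^b(Y_0)=\langle\mathcal T_0,D^b(P)\rangle$, where $\mathcal T_0$ is the derived category of its even Clifford algebra.

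That algebra and the order of $\widetilde X_0$ are maximal orders in the same division algebra. The reflexive hull of their product is a Morita bimodule. Hence $\mathcal T_0\simeq D^b(\widetilde X_0)$. Define $Y_1$ and $\mathcal T_1$ by exchanging $\ell_0$ and $\ell_1$.

The threefolds $Y_0,Y_1$ differ by an Atiyah flop over $T$, in the curve lying over $\ell_0\cap\ell_1$. Let $H_i$ be the class of hyperplanes through $\ell_i$. The canonical class is $-H_0-H_1$, and $H_1$ has degree one on the flopping curve in $Y_1$. So the flop equivalence $D^b(Y_1)\to D^b(Y_0)$ of [BO] is $T$-linear and preserves $\mathcal O$ and $\mathcal O(-H_1)$.

Writing $\mathcal D$ for the pullback of $D^b(T)$, we have
$$D^b(Y_1)=\langle\mathcal T_1,\mathcal D(-H_1),\mathcal D\rangle,\qquad D^b(Y_0)=\langle\mathcal T_0,\mathcal D,\mathcal D(H_0)\rangle=\langle\mathcal D(-H_1),\mathcal T_0,\mathcal D\rangle .$$
Left mutation through $\mathcal D(-H_1)$ gives $\Phi$.

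On a general fibre over $T$, a simple sheaf off $\Delta$ corresponds to a line bundle of degree $-1$ on a conic. As $H_1$ has degree two on this conic, the mutation has rank $\pm2$. An object of $\mathcal T_1$ of rank $\pm2$ has $r=\pm1$. ∎

The classes with $r=c=0$ form the radical of the antisymmetric part of (2.3). So $\Phi$ acts on $(r,c)$ through $SL_2(\mathbb Z)$. In particular $\Phi^{-1}$ has the same property, and $r(\Phi w)=\pm(c-c_0r)$ for a fixed integer $c_0$.

## 3. Fibre sheaves and Fourier–Mukai transforms

We use three $T$-linear equivalences, all denoted $\Phi$.

1. The equivalence of Proposition 2.2, or its inverse.
2. The relative twist $F\mapsto\mathrm{Cone}(p^*Rp_*F\to F)$ on $\widetilde S$, which is an equivalence by [Br].
3. On the square root stack $R$ of $(P,\Delta)$, the functor
$$F\longmapsto\mathrm{Cone}\Big(\bigoplus_{B=\mathcal O,\,\tau\mathcal O}p^*Rp_*\mathcal Hom(B,F)\otimes B\to F\Big).$$

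Locally on $T$, the stack $R$ is the quotient of an elliptic surface by an involution. The third functor is then the equivariant form of the second, so it is also an equivalence.

A *fibre sheaf* $W$ is a sheaf supported on finitely many fibres. Define $\rho(W)$ by $C(W)\sim\rho(W)f$. Put $\deg W=\chi(W)$, except that on $R$ we put $\deg W=\chi(\mathcal O\oplus\tau\mathcal O,W)$. Let $\mathcal P(\phi)$ be the slicing of the complexes of fibre sheaves defined by the central charge $-\deg+i\rho$. It is preserved by $\tau$.

Each $\Phi$ acts linearly and invertibly on $(\rho,\deg)$. On $R$ the action is $(\rho,\deg)\mapsto(\rho-\deg,\deg)$. In the other cases $(\rho,\deg)$ determines the numerical class.

**Lemma 3.1.** *There is an increasing function $g$ with $\Phi\mathcal P(\phi)=\mathcal P(g(\phi))$.*

*Proof.* Put $e(W)=\mathrm{ext}^1(W,W\oplus\tau W)$. For a fibre sheaf, (2.1) and Serre duality give $e(W)=2\hom(W,W\oplus\tau W)$. Thus $e(W)\ge2$ for $W\ne0$, and $e(W)\ge4$ if also $\tau W\cong W$. For stable $W$, the value is $2$ or $4$ accordingly.

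By Mukai's lemma, $e(A)+e(B)\le e(W)$ for any triangle $A\to W\to B$ with $\mathrm{Hom}(A,B\oplus\tau B)=0$. Apply this to the Harder–Narasimhan filtration of $\Phi W$, for $W$ stable. Its factors are $\tau$-invariant if $W$ is. So there is only one factor, and $\Phi W$ is semistable.

The simple sheaves off $\Delta$ form a connected family, so their images have a common phase $g(1)$. A stable $W$ with $\rho>0$ has nonzero maps $s[-1]\to W\to s$ for such a simple sheaf $s$. So the phase of $\Phi W$ lies in $[g(1)-1,g(1)]$. It is then determined by the linear action, and it increases with the phase of $W$.

Finally, a simple sheaf $s$ on $\Delta$ has nonzero maps $W\to s\to W'[1]$ with $W,W'$ stable and $\rho=1$. This forces $\Phi s$ to have phase $g(1)$ too. ∎

We shift $\Phi$ so that $0<g(0)<1$.

An object $F$ has *generic phase* $\psi$ if its restriction to a general fibre is a nonzero object of $\mathcal P(\psi)$. For $\psi-1<\phi<\psi$, we call it a *$\phi$-model* if
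$$\mathrm{Hom}(\mathcal P(>\phi),F)=0=\mathrm{Hom}(F,\mathcal P(\le\phi)).$$
By Lemma 3.1, $\Phi$ identifies $\phi$-models with $g(\phi)$-models. If $0\le\phi<\psi\le1$, a $\phi$-model is a sheaf, since its other cohomology sheaves would be fibre sheaves. For $\psi<1$, the $0$-models are the torsion-free sheaves with semistable generic fibre.

Suppose that, in a given class, every semistable generic fibre is stable. By the usual argument with suitable polarizations [Fr], the $0$-models are then the slope semistable sheaves for an ample class near $f$, and all of them are stable. They have a projective moduli space [Si]. The Bogomolov inequality needed here follows from $\chi(F,F)\le1$ for stable $F$; on $R$ we need it only for ideal sheaves.

This moduli space is smooth of dimension $1-\chi(F,F)$. Indeed, a nonzero map $F\to\tau F$ would be generically invertible. It would give a nonzero map $F\to F(-f)$, and hence two independent endomorphisms of $F$. So $\mathrm{Ext}^2(F,F)=0$.

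Let $\mathfrak N_\phi(w)$ be the stack of $\phi$-models of class $w$.

**Lemma 3.2.** *On $\widetilde X$ or $\widetilde S$, let $w$ have $r>0$, $\gcd(r,c)=1$ and generic phase $\psi$. Then $[\mathfrak N_\phi(w)]=[\mathfrak N_0(w)]$ for $0<\phi<\psi$.*

*Proof.* Let $w'$ be the class of a fibre sheaf with phases in $(0,\phi]$. By (2.3), $\chi(w,w')=\chi(w',w)$. This linear function of $w'$ is positive on points and vanishes in phase $\psi$. So it is negative on the closed cone of phases $[0,\phi]$. Since
$$\chi(w-w',w-w')=\chi(w,w)-2\chi(w,w'),$$
the stack $\mathfrak N_0(w-w')$ is empty for all but finitely many $w'$.

Consider the sheaves $F$ of class $w$ and generic phase $\psi$ with $\mathrm{Hom}(\mathcal P(>\phi),F)=0$. They are exactly the extensions of a $0$-model by a torsion subsheaf $W\in\mathcal P(0,\phi]$.

They are also, uniquely, the extensions of some $W\in\mathcal P(0,\phi]$ by a $\phi$-model. For this we need a maximal quotient of $F$ in $\mathcal P(0,\phi]$. If $F/F'$ is such a quotient and $W_0$ is the torsion of $F'$, then $F'/W_0$ is a $0$-model of class $w-[F/F']-[W_0]$. So only finitely many classes $[F/F']$ occur, and a maximal quotient exists.

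In both descriptions, $\mathrm{Ext}^2$ from the quotient to the subsheaf vanishes by Serre duality. Let $\mathfrak W(w')$ be the stack of sheaves of class $w'$ in $\mathcal P(0,\phi]$. Counting extensions in the two ways gives
$$\sum_{w'}L^{-\chi(w,w')}[\mathfrak W(w')]\big([\mathfrak N_0(w-w')]-[\mathfrak N_\phi(w-w')]\big)=0 .$$
The lemma follows by induction on $-\chi(w,w)$. ∎

**Proposition 3.3.** *For $w$ as in Lemma 3.2, there is a class $w_1$ of rank one with $\chi(w_1,w_1)=\chi(w,w)$ and $[\mathfrak N_0(w_1)]=[\mathfrak N_0(w)]$. In the case of orders, $w_1$ may lie on either $\widetilde X_0$ or $\widetilde X_1$.*

*Proof.* Let $r\ge2$. Twisting by a line bundle changes $c$ by any multiple of $2r$, so we may assume $0<|r(\Phi w)|<r$. Put $\psi_0=g^{-1}(1)$.

If $\psi<\psi_0$, then $\Phi$ takes $0$-models to $g(0)$-models. If $\psi>\psi_0$, then $\Phi[-1]$ takes $\psi_0$-models to $0$-models. In either case Lemma 3.2 replaces $w$ by a coprime class of smaller rank. ∎

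## 4. The local model

We work over $\mathbb F_q$ with $q$ odd. Near a point of $\Delta$, the model is the plane with the reflection $(x_1,x_2)\mapsto(-x_1,x_2)$. For an invariant finite subscheme $Z$, let $n_\pm(Z)$ be the dimensions of the eigenspaces in $\mathcal O_Z$.

By [Ba, §§4, 6], the invariant subschemes supported at the origin are paved by Białynicki-Birula cells indexed by partitions. A part $k$ contributes $\lfloor(k-1)/2\rfloor$ to the dimension and $(\lceil k/2\rceil,\lfloor k/2\rfloor)$ to $(n_+,n_-)$. Hence
$$\sum_Z z_+^{n_+}z_-^{n_-}=\prod_{m\ge0}\frac1{(1-q^mz_+^{m+1}z_-^m)(1-q^m(z_+z_-)^{m+1})}.\tag{4.1}$$
At a point off $\Delta$, only the second factor occurs [ES].

We also need quotients in rank two. Off $\Delta$, the punctual quotients of $\mathcal O^2$ have generating function
$$\prod_{m\ge1}\frac1{(1-q^{2m-1}z^m)(1-q^{2m-2}z^m)}\tag{4.2}$$
by [Y1]. On $\Delta$ a bound will suffice.

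**Lemma 4.1.** *For $l\geq1$, the equivariant quotients of $\mathcal O\oplus(\mathcal O\otimes\mathrm{sgn})$ of length $l$ supported at the origin form a variety of dimension at most $l-1$.*

*Proof.* The punctual Quot scheme is the union of the repelling cells in the moduli space of framed sheaves, for a one-parameter subgroup with $t_1\gg t_2\gg$ the framing weights. The fixed points are pairs of Young diagrams.

By the tangent weight formula [NY], two corresponding rows of lengths $a_1,a_2$ contribute to the block $(i,j)$ weights with $t_1$-exponents $1-a_j,\dots,a_i$. The involution acts on a weight of exponent $k$ by $(-1)^{k+i+j}$. The invariant weights of exponent zero lie in the diagonal blocks and have positive $t_2$-exponent.

For each $j$, every exponent in $[1-a_j,-1]$ is invariant for exactly one $i$. So the invariant part of the cell has dimension $l$ minus the total number of nonempty rows. ∎

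## 5. Modules of rank one

Let $\Phi:D^b(\widetilde X)\to D^b(\widetilde X')$ be the equivalence of Proposition 2.2, in either direction. Let $w$ be a class of rank one with $r(\Phi w)=0$ and $\chi(w,w)=1-2n$. These classes form one $\tau$-orbit. Let $M_n$ be the moduli space of torsion-free sheaves of class $w$.

**Proposition 5.1.** $\sum_n[M_n]u^{2n}=\Omega(u)$.

In this section $\Delta\subset P$ is the ramification curve of $\widetilde X'$, and $R$ is its root stack. Put $\zeta_\eta=\zeta_{\widetilde\Delta}/\zeta_\Delta$. The two curves have genera $11$ and $6$, so $\zeta_\Gamma=\zeta_{\mathbb P^1}\zeta_\eta$.

Spread all the data out over a finitely generated ring, using [La] for boundedness. By Katz's theorem [Ka], virtual varieties with the same point counts over all finite fields over this ring have the same Hodge–Deligne polynomial. So we count points over $\mathbb F_q$, replacing $L$ by $q$ and $\zeta_\Gamma$ by $\zeta_{\mathbb P^1}\zeta_\eta$.

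Now $\zeta_\eta$ is the $L$-function of a quadratic character $\eta$ of $\mathrm{Pic}\,\Delta$. After enlarging the ring, $\eta$ is trivial on classes restricted from $P$.

### 5.1. The support map

We treat two families of torsion-free sheaves $E$ together, both up to twisting by $\mathrm{Pic}\,T$.

**(a)** Sheaves of rank one on $\widetilde X$ with $r(\Phi E)=0$.

**(b)** Sheaves on $R$ whose general fibre is semistable with $(\rho,\deg)=(2,2)$.

In both cases $\Phi E$ is a pure one-dimensional sheaf whose general fibre has degree two. As $\Delta$ is irreducible of degree four over $T$, the generic fibre of $\Phi E$ is the simple sheaf at a rational point off $\Delta$. So the generic fibre of $E$ is stable and $\tau$-invariant. In particular, $E^{\vee\vee}$ is étale locally the order itself.

We obtain a divisor
$$C=C(\Phi E)=C_0+\sum_tk_tf_t\ \in\ \Pi_n:=|\Sigma+nf|\cong\mathbb P^{2n},$$
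where $C_0$ is a section. By (2.1), for a fibre sheaf $W$ we have
$$\chi(E,E)=1-2n,\qquad \chi(E,W)=-\rho(\Phi W).\tag{5.1}$$
By §3, the moduli spaces lying over $\Pi_n$ are smooth and projective of dimension $2n$. In case (a) we get two copies of $M_n$, exchanged by $\tau$.

In case (b), the anti-invariant part of the restriction of $\Phi E$ to the stacky curve defines a further divisor $D$ on $\Delta$. This gives a map to
$$H_{n,k}=\{(C,D)\in\Pi_n\times\mathrm{Sym}^k\Delta:\ D\le C\cap\Delta\},\qquad 0\le k\le4n+1 .$$
The scheme $H_{n,k}$ is finite and flat over $\Pi_n$.

Let $\nu(C)$, respectively $\nu(C,D)$, count the points in the fibres of these maps. For a closed point $t\in T$ with residue field of size $q_t$, let $z_t$ be the operator that adds $2f_t$ to $C$ and $f_t\cap\Delta$ to $D$. Define $\nu^\circ$ by
$$\nu=\Big(\prod_tG_t\Big)\nu^\circ,\qquad G_t=\prod_{m\ge1}\frac1{(1-q_t^{2m-1}z_t^m)(1-q_t^{2m}z_t^m)}.\tag{5.2}$$
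Substituting $z_t=u^{4\deg t}$ turns $\prod_tG_t$ into $G(u)$.

**Lemma 5.2.** *In case (b), $\nu^\circ$ is the trace function of the intersection complex of $H_{n,k}$, normalized to be $1$ generically. In case (a),*
$$\nu^\circ(C)=\sum_{D\le C\cap\Delta}\eta(D)\,\nu^\circ(C,D).$$

*Proof. Step 1: duality.* The function $\nu$ is the trace function of a proper pushforward $K$ from a smooth variety of dimension $2n$. So $\mathbb DK=K(2n)$ in the Grothendieck group of $\ell$-adic complexes.

By [Gö], $\prod_tG_t$ counts the points of the Hilbert schemes $P^{[i]}$ with weight $q^i$. This weighted class is self-dual in dimension $4i$, and it raises $n$ by $2i$. By induction on $n$, the function $\nu^\circ$ also comes from a class with $\mathbb DK=K(2n)$.

*Step 2: a bound.* We claim that, over all finite extensions of the ground field,
$$\nu^\circ=O\Big(\prod_{k_t>0}q_t^{k_t-1}\Big).\tag{5.3}$$
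Call a series at $t$ *small* if its constant term is $1$ and each term that adds $kf_t$, with $k\ge1$, has coefficient $O(q_t^{k-1})$. Small series form a group.

First pass from $E^{\vee\vee}$ to $E$. By (5.1), a finite quotient of degree $l$ over $t$ adds $lf_t$ to $C$. A simple quotient at a rational point off the ramification curve acts by $z_t$. The points on the ramification curve contribute small series, by Lemma 4.1. The first factors in (4.2), multiplied over all points of $f_t$, give $G_t$. Each single one of them is small, and so is the product over $f_t$ of the second factors. So this passage contributes $G_t$ times a small series.

It remains to prove the bound for locally projective $E$. If every $E|_{f_t}$ is semistable of phase $\psi$, then $\mathrm{Hom}(\mathcal P(>\psi-1),E)=0$. So $\Phi E$ has no fibre subsheaf and is supported on $C_0$. The number of such sheaves is bounded.

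Otherwise some $E|_{f_t}$ has a destabilizing sequence $0\to Q\to E|_{f_t}\to N\to0$ with $\rho(Q)=\rho(N)=1$. We apply Langton's reduction. The kernel $E'$ of $E\to N$ is locally projective, and its divisor is $C-\delta f_t$, where $\delta=\rho(\Phi N)\ge1$. So the process terminates.

We recover $E(-f_t)$ as the kernel of $E'\to Q$, and $\chi(E',Q)=\delta$ by (5.1). The sheaf $E'|_{f_t}$ is an extension of $Q$ by $N$. Also $\tau Q\not\cong Q$, because $Q$ has only one simple quotient at a point where $f_t$ meets the ramification curve transversally. Hence
$$\mathrm{Ext}^1(E',Q)=\mathrm{Hom}(Q,\tau E'|_{f_t})^*=0,$$
and $\hom(E',Q)=\delta$. There are boundedly many $Q$ of each degree, since geometrically they are chains of line bundles on $\mathbb P^1$. So each step can be reversed in $O(q_t^{\delta-1})$ ways. This proves (5.3).

*Step 3: uniqueness.* The divisors with geometric fibre multiplicities $k_1,k_2,\dots$ form a locus of codimension $\sum(2k_i-1)$. By (5.3), at a general point of a subvariety of codimension $h>0$, the Frobenius eigenvalues of our class therefore satisfy $|\alpha|<q^{h/2}$. Intersection complexes satisfy the same bound and the same duality.

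Two classes with these properties that agree on a dense open set are equal. Otherwise their difference is a nonzero virtual local system on an open part of its support, of some codimension $h>0$. Duality makes its eigenvalues invariant under $\alpha\mapsto q^h/\alpha$, which contradicts the bound.

Finally, let $C$ be smooth and transverse to $\Delta$. Up to twisting, a sheaf of multiplicity one on $C$ is determined by its simple quotient at each point of $C\cap\Delta$. So $\nu^\circ(C,D)=1$ and $\nu^\circ(C)=\prod_{x\in C\cap\Delta}(1+\eta(x))$. Both assertions thus hold generically, and hence everywhere. ∎

### 5.2. Two functional equations

Put
$$a_{n,k}=\sum_{(C,D)\in H_{n,k}(\mathbb F_q)}\eta(D)\nu^\circ(C,D),$$
which is zero unless $0\le k\le4n+1$. Replacing $D$ by its complement in $C\cap\Delta$ gives
$$a_{n,k}=a_{n,4n+1-k}.\tag{5.4}$$

**Lemma 5.3.** *There are numbers $\gamma_k$ such that, with $j=2n+1-k$,*
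$$a_{n,k}=q^ja_{n-j,k}+\frac{q^j-1}{q-1}\,\gamma_k .$$

*Proof.* Let $V=p_*\mathcal O(\Sigma)=\mathcal O\oplus\mathcal O(-1)$, so that $\Pi_n=\mathbb PH^0(V(n))$. For $D\in\mathrm{Sym}^k\Delta$ put $\bar D=p_*D$. The spaces $H^0(V(n)|_{\bar D})$ form a vector bundle of rank $2k$ over $\mathrm{Sym}^k\Delta$.

Where $\bar D$ is reduced, the sections vanishing on $D$ form a subbundle of rank $k$. Let $\iota_D$ be the trace function, on the fibre over $D$, of the intersection complex of the closure of this subbundle. It is invariant under the units of $\mathcal O_{\bar D}$. We claim that for a nonzero section $\xi$ with divisor $C$,
$$\nu^\circ(C,D)=\iota_D(\xi|_{\bar D}).\tag{5.5}$$

For $n\ge k$, restriction to $\bar D$ is surjective. The claim then follows from Lemma 5.2 and smooth base change.

In general, fix $C_0$. The sheaves $E$ with this generic fibre, modulo $\mathrm{Pic}\,T$, are obtained by choosing a local extension up to scaling at each $t$ independently. So $\nu$ and $\nu^\circ$ are products of local factors. Since $H_{n,0}=\Pi_n$ is smooth, $\nu^\circ(C,0)=1$. Hence the factor of $\nu^\circ$ at a point $t\notin\bar D$ is $1$, whatever $k_t$ is. So neither side of (5.5) changes when $\xi$ is multiplied by a form of large degree prime to $\bar D$. This proves the claim.

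Put $n'=k-1-n=n-j$. Then $V(n')\cong V(n)^\vee\otimes\omega_T(\bar D)$, and residues make the bundles for $n$ and $n'$ dual, up to a line bundle on the base. The two subbundles annihilate each other. The Fourier–Deligne transform preserves simple perverse sheaves [Lau], so $\widehat{\iota_D}=q^k\iota_D$. Poisson summation on $T$ now gives
$$\sum_{\xi\in H^0(V(n))}\iota_D(\xi|_{\bar D})=q^{2n+1-2k}\,q^k\sum_{\xi\in H^0(V(n'))}\iota_D(\xi|_{\bar D}).$$
Multiply by $\eta(D)$ and sum over $D$. This gives the lemma, with $\gamma_k=\sum_D\eta(D)\iota_D(0)$. ∎

**Lemma 5.4.** *The series $\gamma(u)=\sum_k\gamma_ku^k$ equals $G(u)\prod_{m\ge0}\zeta_\eta(q^mu^{2m+1})$.*

*Proof.* Fix $k$, take $n\gg k$, and put $j=2n+1-k$. By (5.2) and Lemma 5.3,
$$\sum_{H_{n,k}}\eta(D)\nu(C,D)=\frac{q^j-1}{q-1}\cdot\big(\text{coefficient of }u^k\text{ in }G(u)\gamma(u)\big).\tag{5.6}$$
We compute the left side a second way.

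From the definition of $\Phi$ on $R$,
$$\Phi(\tau\mathcal O)=\mathcal O(-2f),\qquad\Phi(\mathcal O(\Sigma))=\mathcal O(-\Sigma-f)[1].$$
A point of the generic fibre has a canonical resolution $\mathcal O(-1)\to\mathcal O$. Hence the sheaves in (b) are, uniquely, the generically nonsplit extensions
$$0\to I_{Z_1}\otimes\tau\mathcal O((n_0+1)f)\to E\to I_{Z_2}(\Sigma)\to0,$$
where $Z_1,Z_2$ are finite substacks of $R$.

The linear equivalence classes of $C$ and $D$ are additive in $E$. For empty $Z_i$ they are $\Sigma+n_0f$ and $0$. Removing the simple sheaf with trivial character at $x\in\Delta$ adds $(f,x)$. Removing the other one adds $(f,f\cap\Delta-x)$. A point off $\Delta$ counts as one of each. Therefore
$$n=n_0+\sum_{i=1,2}(n_++n_-)(Z_i),\qquad k=(3n_++n_-)(Z_1)+(n_++3n_-)(Z_2).$$
Moreover $\eta(D)=\eta(Z_1)\eta(Z_2)$, where $\eta(Z)$ is the value of $\eta$ on the divisor $\sum_{x\in\Delta}(n_+-n_-)(Z_x)\,x$.

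Only finitely many pairs $(Z_1,Z_2)$ occur. For $n\gg k$, both $\mathrm{Hom}$ and $\mathrm{Ext}^2$ from the quotient to the subsheaf vanish. So the space of extensions has dimension
$$2n_0+1+n_-(Z_1)+n_+(Z_2)=j+n_+(Z_1)+n_-(Z_2).$$
The generically split extensions are the torsion sections of the relative $\mathcal Ext^1$ sheaf on $T$. Their number does not depend on $n$.

Comparing the coefficients of $q^j$ in (5.6) gives
$$G(u)\gamma(u)=B(qu^3,u)\,B(u,qu^3),\qquad\text{where }B(z_+,z_-)=\sum_Z\eta(Z)z_+^{n_+}z_-^{n_-}.$$
By (4.1),
$$B(z_+,z_-)=\prod_{m\ge0}\zeta_\eta(q^mz_+^{m+1}z_-^m)\,\zeta_P(q^m(z_+z_-)^{m+1}).$$
So $G\gamma=G^2\prod_m\zeta_\eta(q^mu^{2m+1})$. ∎

*Proof of Proposition 5.1.* For $j\ge1$ put $b_j(u)=\sum_na_{n,2n+1-j}u^{2n}$. By (5.2), (5.4) and Lemma 5.2,
$$\sum_n|M_n(\mathbb F_q)|u^{2n}=G(u)\sum_{j\ge1}b_j(u).$$
Lemma 5.3 followed by (5.4) gives
$$b_j=\frac{q^j-1}{q-1}(u^{j-1}\gamma)^{\rm ev}+(qu^2)^jb_{j+1}.$$
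Iterating, we get $\sum_jb_j=(\gamma\,\Xi)^{\rm ev}$, where
$$\Xi=\sum_{1\le i\le j}\frac{q^j-1}{q-1}\,u^{j-1}(qu^2)^{\binom j2-\binom i2}.$$

We evaluate $\Xi$ by Kronecker's identity, a case of Ramanujan's ${}_1\psi_1$ sum [GR]:
$$\Big(\sum_{a,b\ge0}-\sum_{a,b<0}\Big)Q^{ab}z_1^az_2^b=\frac{(Q,\ Q,\ z_1z_2,\ Q/z_1z_2;\,Q)_\infty}{(z_1,\ Q/z_1,\ z_2,\ Q/z_2;\,Q)_\infty}.$$
Take $Q=q^2u^4$, $z_1=qu$ and $z_2=q^2u^3$. Pair the term $(a,b)$ with $(-1-b,-1-a)$, and put $j=a+b+1$ and $i=\max(a-b+1,b-a)$. The left side becomes $(1-q^{-1})\Xi$. The right side is
$$(1-q^{-1})\,G(u)^{-1}\prod_{m\ge0}\zeta_{\mathbb P^1}(q^mu^{2m+1}).$$
Together with Lemma 5.4, this proves the proposition. ∎

## 6. Higher rank

We return to the complex numbers. On $X$, let $A(w)$ be the Hodge–Deligne polynomial of the stack of slope semistable torsion-free sheaves of class $w$. On $\widetilde X$, define $\widetilde A_\epsilon(w)$ in the same way for the slope $(\epsilon d+(1-\epsilon)c)/r$, where $0<\epsilon\le1$. This slope comes from an ample class when $\epsilon<1$.

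On $S$ and $\widetilde S$ we use the same symbols for the sums
$$\sum_{\lambda\in E_8}e^\lambda L^{\lambda^2/2}\,[\text{stack of sheaves of class }(w,\lambda)].$$
These are finite, because semistable sheaves have $\chi(F,F)\le r^2$. The factor $L^{\lambda^2/2}$ absorbs the term $\lambda\cdot\lambda'$ of the Euler form. So extensions are counted by the same formulas on the del Pezzo surface as on the order.

If $F,F'$ are semistable of the same slope, then $\mathrm{Ext}^2(F,F')=0$, since $\tau$ lowers slopes. So the Harder–Narasimhan recursion of [Y2, Mo] holds in both cases. For $\epsilon'$ near $\epsilon$ it reads
$$\widetilde A_\epsilon(w)=\sum L^{-\sum_{i<j}\chi(w_j,w_i)}\prod_i\widetilde A_{\epsilon'}(w_i).\tag{6.1}$$
The sum is over $w=w_1+\dots+w_l$ with equal $\epsilon$-slopes and strictly decreasing $\epsilon'$-slopes. By the Bogomolov inequality, each class has finitely many walls and each sum is finite. The same formula expresses $A(w)$ in terms of the Gieseker semistable stacks, and so determines them by induction on the rank.

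The next lemma extends Yoshioka's blow-up formula [Y2] to the order. The proof uses Nakajima and Yoshioka's wall-crossing for perverse coherent sheaves [NY2].

**Lemma 6.1.** *There are nonzero Laurent series $B_{r,m}$ in $z^{1/2}$, the same for $X$ and for $S$, with*
$$\sum_s\widetilde A_1(r,d,m,s)z^{-s}=B_{r,m}\sum_sA(r,d,s)z^{-s}.$$

*Proof.* Call a sheaf $F$ on the blow-up *$j$-stable* if it agrees off $\Sigma$ with a slope semistable sheaf on $X$, has no subsheaf of finite length, and satisfies
$$\mathrm{Hom}(U_i,F)=0\quad(i>j),\qquad\mathrm{Hom}(F,U_i)=0\quad(i\le j).$$
Let $A^j(w)$ count these sheaves. A nonzero map from $F$ to $F$ or to $\tau F$ is nonzero off $\Sigma$, so $\chi(F,F)\le r^2$. The same bound holds for torsion-free sheaves that are semistable at $\epsilon=1$. We establish three properties.

(i) For $j\ll0$ we have $A^j(w)=\widetilde A_1(w)$. Indeed, removing subsheaves or quotients $U_i$ with $i\le j$ would give a torsion-free sheaf violating the bound.

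(ii) A $j$-stable $F$ has $\mathrm{Hom}(F,U_j)=\mathrm{Ext}^2(F,U_j)=0$. So $A^j(w)=0$ if $\chi(w,U_j)=rj-m$ is positive. If $rj=m$, then $\tau^jF=L\pi^*\bar F$ for some complex $\bar F$.

Now $R\pi_*U_i$ has finite length, in degree $0$ for $i>0$ and in degree $1$ for $i<0$. Also every simple sheaf $s$ at $o$ is the pushforward of a simple sheaf. By adjunction and Serre duality, $L\pi^*\bar F$ is a $0$-stable sheaf exactly when $\mathrm{Hom}(\bar F,s[k])=0$ for $k<0$ and $\mathrm{Hom}(s[k],\bar F)=0$ for $k\ge0$. This says that $\bar F$ is a torsion-free sheaf. So for $rj=m$, the count $A^j(w)$ is the count $A$ for the class of $\tau^{-j}\bar F$, which has rank $r$ and degree $d$.

(iii) Drop the condition $\mathrm{Hom}(F,U_j)=0$. The resulting sheaves are uniquely extensions of some $U_j^{\oplus k}$ by a $j$-stable sheaf. They are also uniquely extensions of a $(j-1)$-stable sheaf by some $U_j^{\oplus k}$. The relevant $\mathrm{Ext}^2$ groups vanish. With $w_k=w-kU_j$, this gives
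$$\sum_k\frac{L^{-k\chi(U_j,w_k)}}{[GL_k]}A^j(w_k)=\sum_k\frac{L^{-k\chi(w_k,U_j)}}{[GL_k]}A^{j-1}(w_k).$$
So $A^{j-1}(w)$ is a universal linear combination of the $A^j(w_k)$.

Put $h=\chi(w,U_j)$. If $A^{j-1}(w)$ is not given by (ii), then $h<r$. A nonzero term $A^j(w_k)$ has $k\ge h$, so for $k>0$
$$\chi(w_k,w_k)-\chi(w,w)=k(k+r-2h)>0 .$$
As $\chi\le r^2$, repeated use of (iii) ends in case (ii) after finitely many steps. The same induction shows that these stacks have finite type.

The recursion is independent of $d$ and invariant under translation of $s$. This gives the stated form. The factor $B_{r,m}$ is nonzero because $\widetilde S$ has semistable sheaves with $d=0$ and any $m$. ∎

*Proof of Theorem 1.2.* Apply Göttsche's formula to $S$ and $\widetilde S$. With the series indexed by dimension, the blow-up factor in rank one is $\prod_{k\ge1}(1-L^ku^{2k})^{-1}$, for every $m$. The series on $X$ is independent of $d$, by twisting with $\tau$. Now apply Proposition 5.1. ∎

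This argument also shows that $\Omega$ is the series for every value of $(d,m)$ in rank one, on both $\widetilde X_0$ and $\widetilde X_1$.

*Proof of Theorem 1.1.* Define a ring homomorphism by
$$\mathrm{sp}(e^\lambda)=e^{\pi i(\lambda_6+\lambda_8)}(x/y)^{(\lambda_1+\dots+\lambda_5)/2}L^{\lambda_6/2}.$$
On a Weyl-invariant sum, the terms with $\lambda\notin D_8$ cancel under $(\lambda_7,\lambda_8)\mapsto(-\lambda_7,-\lambda_8)$. The terms in $D_8$ with $\lambda_7+\lambda_8$ odd cancel under $\lambda_7\leftrightarrow\lambda_8$. Only $D_6\oplus D_2$ remains.

Let $\gcd(r,c)=1$, let $\chi(w,w)=1-2n$, and take $\epsilon$ small. By Proposition 3.3, $(L-1)\widetilde A_\epsilon(w)$ is the coefficient of $u^{2n}$ in $\Omega$ for the order. For $\widetilde S$ it is the same coefficient in
$$\Omega_S=\sum_{\lambda\in E_8}e^\lambda U^{\lambda^2}\prod_{k\ge1}\frac1{(1-U^{2k})^{10}(1-L^{\pm1}U^{2k})},\qquad U=L^{1/2}u .$$
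Here $\pm$ denotes the product over both signs.

By the Jacobi triple product, $\mathrm{sp}$ sends the theta series to the even part of
$$\prod_{k\ge1}(1-U^{2k})^8\,\big(1-(x/y)^{\pm1/2}U^{2k-1}\big)^5\,(1+L^{\pm1/2}U^{2k-1})\,(1-U^{4k-2})^2 .$$
Hence $\mathrm{sp}\,\Omega_S$ is the even part of
$$\prod_{k\ge1}\frac{(1-(x/y)^{\pm1/2}U^{2k-1})^5}{(1-L^{\pm1/2}U^{2k-1})(1-U^{4k})^2(1-L^{\pm1}U^{4k})}.$$
This says that $\mathrm{sp}\,\Omega_S=\Omega$.

We now show, by induction on $r$, that $\mathrm{sp}$ takes the counts for $S$ and $\widetilde S$ to those for $X$ and $\widetilde X$. Given $d$, choose $m=d-1$, so that $c=1$. We have just proved the claim for these classes when $\epsilon$ is small. The other terms of (6.1) have smaller rank, so the claim persists to $\epsilon=1$. Dividing by $B_{r,m}$ proves it for $A(r,d,s)$. Lemma 6.1 and (6.1) then give it for all $m$ and $\epsilon$, which completes the induction.

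The counts of Gieseker semistable sheaves therefore correspond under $\mathrm{sp}$ as well. Those on $S$ are Weyl-invariant, since the recursion expresses them as polynomials in the coefficients of $\Omega_S$. Proposition 2.1 now gives the formula. When $\gcd(a,b)=1$ all the sheaves are stable, and multiplying by $L-1$ gives the identity for moduli spaces. ∎

## 7. Examples

Write $\Gamma_k=[\mathrm{Sym}^k\Gamma]$ and $m_n=L^{-n}[M_n]$.

**The Fano surface.** For $(a,b)=(1,0)$, the moduli space on $S$ is $S$ itself when $\lambda=0$, a point when $\lambda^2=2$, and empty otherwise. Theorem 1.1 gives $h^{1,0}=5$, $h^{2,0}=10$ and $h^{1,1}=9+20-4=25$, in agreement with [CG]. Theorem 1.2 gives the same polynomial in the form $\Gamma_2-L$.

In the next two examples we apply (6.1) to classes with $(d,m)=(1,0)$. There are no semistable sheaves on $X$ with the same $(r,d)$ and smaller dimension, since they would have $\chi>0$ after twisting to a slope in $(-1,0)$. So only the leading term $1$ of $B_{r,0}$ enters.

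**The theta divisor.** In rank two we start from $m_2$. The walls $\epsilon=\frac14$ and $\epsilon=\frac12$ contribute $-1$ and $-2m_1$. Hence
$$[M(1,1)]=\Gamma_4+L\Gamma_1^2-2L\Gamma_2+L(1+L+L^2).$$
The Euler characteristic is $81$. This agrees with the description of $M(1,1)$ as the blow-up of the theta divisor at its triple point [BBF], which gives $5!-2^5-1-6$.

**An eightfold.** In rank three we start from $m_4$. The nonzero contributions are as follows.

| $\epsilon$ | contribution |
|---|---|
| $1/12$ | $-1$ |
| $1/9$ | $-m_1$ |
| $1/6$ | $-m_1-m_2$ |
| $1/3$ | $1+2m_1-m_1^2-m_3$ |
| $2/3$ | $-1-(L+2+L^{-1})(m_2-2m_1-1)$ |

Adding them and expanding $\Omega$ gives
$$[M(1,2)]=\Gamma_8+L(\Gamma_1\Gamma_5-\Gamma_6)-L^2\Gamma_4+L^2(1+L+L^2)(\Gamma_2-L).$$
The Betti numbers $b_0,\dots,b_8$ of $M(1,2)$ are therefore
$$1,\ 10,\ 46,\ 140,\ 357,\ 852,\ 1812,\ 3082,\ 4168,$$
and its Euler characteristic is $432$.
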